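\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\title[The Gelfand--Dikii recursion modulo primes]{The Mumford Dynamical System\\ and the Gelfand--Dikii recursion modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baron identified Buchstaber's $(P,Q)$-recursion with the Gelfand--Dikii recursion over $\mathbb C$. The recursion yields a solution of the Mumford dynamical system exactly when it terminates, that is, when the potential is finite-gap.

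We extend the identification to all differential rings containing $\frac12$ and prove that termination in characteristic zero is decided by the step $g_p$ at which the recursion terminates modulo $p$. A convergent potential with integral derivatives is finite-gap if and only if $\limsup g_p\log p/p<\frac14$. An algebraic potential always has $g_p\le\frac{p-1}2$, and it is finite-gap if and only if $\limsup g_p/p<\frac16$. Both constants are best possible.
\end{abstract}

\tableofcontents

\section*{Introduction}

The \emph{Korteweg--de Vries (KdV) equation} $4\partial_tu=u'''-6uu'$ belongs to a hierarchy of commuting flows. Their right-hand sides are constant multiples of the derivatives of the differential polynomials
$$
G_0=1,\qquad G_1=-\tfrac12u,\qquad G_2=\tfrac18(3u^2-u''),\qquad\dots
$$
Gelfand and Dikii \cite{GD75,GD79} obtained these polynomials by a recursion from the resolvent of the operator $\partial^2-u$. A potential $u$ is called \emph{finite-gap} if it satisfies a \emph{Novikov equation} \cite{Nov}
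\begin{equation}\label{novikov}
G_{g+1}+\beta_1G_g+\dots+\beta_{g+1}G_0=0
\end{equation}
with constant $\beta_i$. We call the least such $g$ the \emph{genus} of $u$. Singular spectral curves are allowed.

The \emph{Mumford dynamical system} \cite{Mumf} consists of $g$ commuting flows on triples $(U,V,W)$ of polynomials in $\xi$, where $U$ and $W$ are monic of degrees $g$ and $g+1$, and $\deg V<g$. Its first flow is
\begin{equation}\label{mumford}
U'=-2V,\qquad V'=W-(\xi+u)U,\qquad W'=2(\xi+u)V,
\end{equation}
where $u$ is the coefficient of $\xi^g$ in $W-\xi U$. The coefficients of $UW+V^2$ are integrals. Buchstaber \cite{Buch23} introduced the $(P,Q)$-recursion and showed that the solutions of the system are determined by it under the termination condition $P_{g+1}=0$. Baron \cite{Baron} proved that, after a change of variables, this recursion is the Gelfand--Dikii recursion. For related equivalences see \cite{GH} and the recent paper \cite{Bun}.

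These results concern characteristic zero, and they do not say for which potentials the recursion terminates. For elliptic potentials, and for rational and simply periodic potentials bounded at infinity, there is an analytic answer: all solutions of $y''=(\xi+u)y$ must be meromorphic \cite{GW,Wei}.

In this paper we extend Baron's theorem to every differential ring containing $\frac12$ (Theorem~\ref{equiv}). A potential defined over a number field then has a genus $g_\pp$ modulo almost every prime $\pp$. We write $p$ for the residue characteristic of $\pp$. If $u$ is finite-gap, then $g_\pp$ is eventually constant. Our main results are sharp converses.

(1) Let $u$ be a convergent power series whose derivatives at $0$ are integral up to scaling. This covers the solutions of polynomial differential systems with algebraic data. If $u$ is not finite-gap, then
$$
\limsup_{\pp}\frac{g_\pp\log p}{p}\ \ge\ \frac14,
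$$
and there is such a $u$ with $g_p\sim p/(4\log p)$ (Theorem~\ref{main1}).

(2) Let $u$ be a rational function on an algebraic curve with any nonzero derivation. Then the recursion terminates modulo almost every $\pp$, with $g_\pp\le\frac{p-1}2$. If $u$ is not finite-gap, then
$$
\limsup_{\pp}\frac{g_\pp}{p}\ \ge\ \frac16,
$$
and $g_p=\lfloor p/6\rfloor$ for $u=-5/(36x^2)$ (Theorem~\ref{main2}).

(3) In the setting of (2), suppose that for some $\varepsilon>0$ and almost all $\pp$ the equation $y''=(\xi+u)y$ has zero $p$-curvature for at least $(\frac13+\varepsilon)p$ values of $\xi$. Then $u$ is finite-gap. The constant $\frac13$ is also best possible (Corollary~\ref{dormant}).

To our knowledge these criteria are new. They are modelled on the Grothendieck--Katz conjecture \cite{Katz82}, which concerns a single equation and the algebraicity of its solutions. The tools have the following origins. Over $\mathbb C$, the contents of Section~1 and the rationality underlying Theorem~\ref{linear} are classical; see \cite{GH}. Theorem~\ref{charp} applies the standard properties of the $p$-curvature \cite{Katz70}; for its use with opers see \cite{BT}. Playing the size of Hankel determinants against their divisibility is an old method; see \cite{Del} for a recent application. The closest criterion we know is Dimitrov's \cite[\S3.2]{Dim}, which deduces the algebraicity of a series from the degrees of its reductions. It is designed for series of finite height, whereas ours may diverge factorially. The analysis of poles in Section~4 is an arithmetic counterpart of the one in \cite{DG,Wei}.

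\section{The $(P,Q)$-recursion over a differential ring and its termination}

In this section $A$ is a commutative ring containing $\frac12$, with a derivation $\partial f=f'$ and ring of constants $C$. We put $\xi'=0$ and call a series in $1+\xi^{-1}A[[\xi^{-1}]]$ \emph{normalized}.

\subsection{The $(P,Q)$-recursion and the Gelfand--Dikii recursion}

\begin{definition}[Buchstaber \cite{Buch23}]
Let $u\in A$ and $h_1,h_2,\ldots\in C$. The \emph{$(P,Q)$-recursion} is given by $P_0=Q_0=1$ and, for $k\ge1$,
\begin{align*}
Q_k-P_k&=uP_{k-1}-\tfrac12P_{k-1}'',\\
Q_k+P_k&=h_k-\sum_{i=1}^{k-1}P_iQ_{k-i}-\frac14\sum_{i=1}^{k-2}P_i'P_{k-1-i}'.
\end{align*}
We write $P(u;h)=\sum P_k\xi^{-k}$, $h=1+\sum h_k\xi^{-k}$, and $G=\sum G_k\xi^{-k}$ for the solution with all $h_k=0$.
\end{definition}

We use the variable $u=h_1-2P_1$ of \cite{Baron}, where the sequence $-8P_k$ is denoted by $B_k$. With $Q=\sum Q_k\xi^{1-k}$, the recursion reads $Q=(\xi+u)P-\frac12P''$ and $PQ+\frac14(P')^2=\xi h$. Thus $P(u;h)$ is the unique normalized solution of
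\begin{equation}\label{E}
E(P):=(\xi+u)P^2-\tfrac12PP''+\tfrac14(P')^2=\xi h.
\end{equation}
Give $u^{(n)}$ the weight $n+2$. Then $G_k\in\Z[\frac12][u,u',\dots]$ is homogeneous of weight $2k$. For constant $u$ we have $G=(1+u/\xi)^{-1/2}$, so the coefficient of $u^k$ in $G_k$ is $\binom{-1/2}{k}=(-\frac14)^k\binom{2k}k$.

Put $\cL=\frac14\partial^3-(\xi+u)\partial-\frac12u'$. For normalized $P$, the equation $\cL P=0$ is the \emph{Lenard recursion}
\begin{equation}\label{lenard}
P_{k+1}'=\tfrac14P_k'''-uP_k'-\tfrac12u'P_k,\qquad k\ge0.
\end{equation}

\begin{theorem}\label{equiv}
For a normalized series $P$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P=P(u;h)$ for some constants $h_k$.
\item[(b)] With $\xi=z^2$, the series $R=P/(2z)$ solves the Gelfand--Dikii equation
$-2RR''+(R')^2+4(u+z^2)R^2=c$, where $c$ has constant coefficients.
\item[(c)] $\cL P=0$.
\item[(d)] $P=\beta G$, where $\beta$ is a normalized series with constant coefficients.
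\end{enumerate}
In this case $c=h=\beta^2$.
\end{theorem}

\begin{proof}
The left-hand side in (b) equals $E(P)/\xi$, so (a) and (b) are equivalent, with $c=h$. Differentiation gives $E(P)'=-2P\,\cL P$. Since $2P$ is invertible, (a) is equivalent to (c). Since $\frac12\in C$, the map $\beta\mapsto\beta^2$ is a bijection of the set of normalized series over $C$. Finally, $E(\beta G)=\xi\beta^2$, so uniqueness in \eqref{E} shows that (a) is equivalent to (d).
\end{proof}

\begin{remark}
For $A=\mathbb C[u,u',\dots]$ this gives Theorems 2.2, 2.6, 3.3 and 3.4 of \cite{Baron}, with $\beta_k=\frac12h_k-\frac12\sum_{i=1}^{k-1}\beta_i\beta_{k-i}$. The proof never integrates \eqref{lenard}. This matters in characteristic $p$, where $\partial$ annihilates all $p$-th powers.
\end{remark}

\subsection{Termination and the Mumford system}

\begin{theorem}\label{term}
For $u\in A$ and $g\ge0$ the following conditions are equivalent.
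\begin{enumerate}
\item[(a)] Equation \eqref{novikov} holds for some $\beta_i\in C$.
\item[(b)] $P_{g+1}(u;h)=0$ for some constants $h_k$.
\item[(c)] $\cL U=0$ for some monic $U\in A[\xi]$ of degree $g$.
\item[(d)] The system \eqref{mumford} has a solution in $A[\xi]$ with $U$ monic of degree $g$.
\end{enumerate}
If they hold, then every $G_k$ lies in $CG_0+\dots+CG_g$.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem~\ref{equiv}. Given (b), Equation \eqref{lenard} shows that $U=\sum_{k\le g}P_k\xi^{g-k}$ satisfies $\cL U=P_{g+1}'=0$. Given (c), Theorem~\ref{equiv} yields $\xi^{-g}U=\beta G$, and the coefficient of $\xi^{-g-1}$ gives (a). The same identity shows that the coefficients of $U$ lie in $CG_0+\dots+CG_g$, and hence so do those of $G=\beta^{-1}\xi^{-g}U$. The first two equations of \eqref{mumford} say that $V=-\frac12U'$ and $W=(\xi+u)U-\frac12U''$. The third then becomes $\cL U=0$.
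\end{proof}

\begin{definition}
The \emph{genus} $g(u)$ is the least $g$ for which these conditions hold, and $g(u)=\infty$ if there is none. We call $u$ \emph{finite-gap} if $g(u)<\infty$.
\end{definition}

If $C$ is a field, the last assertion of Theorem~\ref{term} gives
\begin{equation}\label{dim}
g(u)+1=\dim_C\operatorname{span}_C\{G_0,G_1,G_2,\dots\}.
\end{equation}

\section{Basic properties of the genus}

\subsection{The genus as the order of a linear recurrence}

Let $\kappa$ be a field of characteristic other than $2$. The \emph{Hurwitz ring} $\cH(\kappa)$ consists of all sequences $f=(f(0),f'(0),f''(0),\dots)$ in $\kappa$. They are multiplied by the Leibniz rule, and $\partial$ is the shift \cite{Kei}. The constants are $\kappa$. In characteristic zero, $\cH(\kappa)=\kappa[[x]]$. Put
$$
S=-\frac{G'}{2G}=\sum_{k\ge1}s_k\xi^{-k},\qquad T=u-\frac{G''}{2G}=\sum_{k\ge0}t_k\xi^{-k}.
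$$
A sequence $(b_k)_{k\ge1}$ satisfies a \emph{recurrence of order $g$} if $\sum_{i=0}^g\gamma_ib_{k+i}=0$ for all $k\ge1$, with fixed $\gamma_i$ and $\gamma_g=1$. Equivalently, $\bigl(\sum\gamma_i\xi^i\bigr)\bigl(\sum b_k\xi^{-k}\bigr)$ is a polynomial.

\begin{theorem}\label{linear}
For $u\in\cH(\kappa)$, the genus $g(u)$ is the least order of a recurrence over $\kappa$ satisfied by both $(s_k(0))_{k\ge1}$ and $(t_k(0))_{k\ge1}$.
\end{theorem}

\begin{proof}
Let $U=\xi^g\beta G$ be as in Theorem~\ref{term}. Then $US=-\frac12U'$ and $UT=uU-\frac12U''$ are polynomials in $\xi$. Evaluation at $0$ gives a common recurrence of order $g$.

Conversely, let $U_0\in\kappa[\xi]$ be monic of degree $g$, and let $U_0S(0)$ and $U_0T(0)$ be polynomials. The series $Y=U_0G/G(0)\in\cH(\kappa)((\xi^{-1}))$ has leading term $\xi^g$ and satisfies $\cL Y=0$. Moreover,
$$
Y(0)=U_0,\qquad Y'(0)=-2U_0S(0),\qquad Y''(0)=2U_0\bigl(u(0)-T(0)\bigr)
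$$
are polynomials. Differentiating $Y'''=4(\xi+u)Y'+2u'Y$ repeatedly, we see that every $Y^{(n)}(0)$ is a polynomial. So the coefficient of a negative power of $\xi$ in $Y$ has all its derivatives zero at $0$, and therefore vanishes. Thus $Y$ satisfies Theorem~\ref{term}(c).
\end{proof}

To use this theorem we need the denominators and the size of the coefficients. Put $a_{2k}=t_k$ and $a_{2k-1}=s_k$, so that $a_0=u$.

\begin{lemma}\label{coord}
\textup{(a)} The $a_n$ freely generate $\Z[\frac12][u,u',\dots]$. The polynomial $a_n$ is homogeneous of weight $n+2$, and
$$
4^na_n\in\Z[u,\dots,u^{(n)}],\qquad u^{(n)}\in\Z[a_0,\dots,a_n].
$$

\textup{(b)} A series $u\in\mathbb C[[x]]$ converges near $0$ if and only if $|a_n(0)|\le B^{n+2}n!$ for some $B$ and all $n$.
\end{lemma}

\begin{proof}
From $G'=-2SG$, $G''=2(u-T)G$ and $\cL G=0$ we get
$$
S'=T-u+2S^2,\qquad T'=2S(2\xi+u+T).
$$
Comparing coefficients gives
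\begin{equation}\label{an}
a_n'=\varepsilon_na_{n+1}+q_n,
\end{equation}
where $\varepsilon_n=4$ for even $n$ and $\varepsilon_n=1$ for odd $n$. Here $q_0=0$, and $q_n$ is a combination of products $a_ia_j$, $i+j=n-1$, with nonnegative integer coefficients whose sum is at most $n+2$. By induction, the change of variables between the $u^{(n)}$ and the $a_n$ is triangular with powers of $4$ on the diagonal and has the properties in (a).

For a polynomial $f$ in the $u^{(n)}$, let $\|f\|$ be obtained by replacing each coefficient by its absolute value and $u^{(n)}$ by $n!$. This norm is submultiplicative, and $\|f'\|\le w\|f\|$ if $f$ has weight $w$. By \eqref{an},
$$
\|a_{n+1}\|\le(n+2)\Bigl(\|a_n\|+\max_{i+j=n-1}\|a_i\|\,\|a_j\|\Bigr).
$$
Induction gives $\|a_n\|\le2^n(n+1)!$. By homogeneity, a bound $|u^{(n)}(0)|\le B^{n+2}n!$ for all $n$ therefore implies $|a_n(0)|\le B^{n+2}2^n(n+1)!$.

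Define $\|\cdot\|_*$ in the same way for polynomials in the $a_n$. By \eqref{an}, $\|a_n'\|_*\le4(n+2)\,n!$, so $\|f'\|_*\le4w\|f\|_*$ in weight $w$. Hence $\|u^{(n)}\|_*\le4^n(n+1)!$, which gives the converse.
\end{proof}

\subsection{The genus in characteristic $p$}

\begin{theorem}\label{charp}
Let $A$ be a differential field of odd characteristic $p$ in which $\partial^p=\lambda\partial$ with $\lambda\in C$. For $u\in A$, let $Z(u)$ be the number of $\xi_0\in C$ such that $y''=(\xi_0+u)y$ has two solutions in $A$ with nonzero Wronskian. Then
$$
g(u)+Z(u)\le\frac{p-1}2.
$$
In particular, every $u\in A$ is finite-gap.
\end{theorem}

\begin{proof}
On the free $A[\xi]$-module with basis $e_0,e_1$, define $D$ by $De_0=e_1$, $De_1=(\xi+u)e_0$ and $D(fe)=f'e+fDe$. The \emph{$p$-curvature} $\Psi=D^p-\lambda D$ commutes with $D$. It is $A[\xi]$-linear, because $D^p(fe)=\partial^p(f)e+fD^pe$.

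Write $\Psi e_0=Ye_0+Ue_1$. By induction on $j$, the $e_1$-component of $D^{2j+1}e_0$ is monic of degree $j$, and its $e_0$-component has degree at most $j$. So $U$ is monic of degree $\frac{p-1}2$. We have
$$
\Psi e_1=D\Psi e_0=\bigl(Y'+(\xi+u)U\bigr)e_0+(Y+U')e_1.
$$
The identity $D\Psi e_1=(\xi+u)\Psi e_0$ now reads
$$
2Y'+U''=0,\qquad Y''+2(\xi+u)U'+u'U=0.
$$
Eliminating $Y$ gives $\cL U=0$.

Let $y\in A$ solve $y''=(\xi_0+u)y$. The substitution $e_0\mapsto y$, $e_1\mapsto y'$, $\xi\mapsto\xi_0$ takes $D$ to $\partial$. Hence
$$
Y(\xi_0)y+U(\xi_0)y'=(\partial^p-\lambda\partial)y=0.
$$
Two solutions with nonzero Wronskian force $U(\xi_0)=0$. Divide $U$ by the product of these $Z(u)$ factors $\xi-\xi_0$. Since $\cL$ is $C[\xi]$-linear, the quotient is a monic solution of degree $\frac{p-1}2-Z(u)$, and Theorem~\ref{term} applies.
\end{proof}

\begin{remark}
The traceless part of $\Psi$ has the entries $U$, $V=-\frac12U'$, $W=(\xi+u)U-\frac12U''$ and $-V$. It is the Lax matrix of the Mumford system of genus $\frac{p-1}2$.
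\end{remark}

\section{Deciding termination for convergent potentials in terms of their reductions}

From now on $F$ is a number field with ring of integers $\cO$, and $\pp$ is a prime of $F$ lying above $p$. ``Almost all'' means all but finitely many.

\begin{definition}
A series $u\in F[[x]]$ is \emph{admissible} if it converges near $0$ under every embedding $F\to\mathbb C$ and there is an integer $N\ge1$ such that $N^{n+2}u^{(n)}(0)\in\cO$ for all $n$. For $\pp\nmid2N$, we denote by $g_\pp\le\infty$ the genus of the reduction of $u$ in $\cH(\cO/\pp)$.
\end{definition}

Integrality is required of the derivatives only, so the Taylor coefficients may have $n!$ in the denominator. For example, let $y'=f(y)$ be a polynomial system over $F$ with $y(0)\in F^r$. Every component of $y$ converges by Cauchy's theorem, and its $n$-th derivative is a polynomial in $y$ of degree $O(n)$ whose denominators divide the $n$-th power of a fixed integer. So it is admissible. This includes elliptic functions and Painlev\'e transcendents at regular points with algebraic data.

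\begin{theorem}\label{main1}
Let $u$ be admissible.
\begin{enumerate}
\item[(a)] If $u$ is finite-gap, then $g_\pp=g(u)$ for almost all $\pp$.
\item[(b)] If $u$ is not finite-gap, then $\displaystyle\limsup_{\pp}\frac{g_\pp\log p}p\ge\frac14$.
\end{enumerate}
Moreover, there is a convergent $u\in\Q[[x]]$ with all $u^{(n)}(0)\in\Z$ which is not finite-gap and satisfies $\displaystyle\lim_{p\to\infty}\frac{g_p\log p}p=\frac14$.
\end{theorem}

\begin{corollary}
For admissible $u$, the $(P,Q)$-recursion terminates for some choice of parameters, and so gives a solution of \eqref{mumford}, if and only if $\limsup g_\pp\log p/p<\frac14$.
\end{corollary}

The example is built with the following result of Massey \cite{Mas}. For a finite sequence $b_1,\dots,b_k$ over a field, let $\ell_k\le k$ be the least order of a recurrence that it satisfies, the relations being imposed whenever all indices are at most $k$. A shortest recurrence for $b_1,\dots,b_{k-1}$ predicts one value of $b_k$.

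\begin{lemma}[Massey]\label{massey}
If $b_k$ is the predicted value, then $\ell_k=\ell_{k-1}$. Otherwise $\ell_k=\max(\ell_{k-1},\,k-\ell_{k-1})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $g=g(u)$. Equation \eqref{novikov} can be reduced modulo almost all $\pp$, so $g_\pp\le g$. By \eqref{dim}, some minor of order $g+1$ of the matrix $(G_k^{(j)}(0))$ is nonzero. It stays nonzero modulo almost all $\pp$, so $g_\pp\ge g$.

(b) Two recurrent sequences have a common recurrence. So by Theorem~\ref{linear}, at least one of $(s_k(0))$ and $(t_k(0))$ satisfies no recurrence. Multiply its $k$-th term by $(4N)^{2k+2}$ and call the result $b_k$. By Lemma~\ref{coord}, $b_k\in\cO$, and there is $B\ge1$ with $|\sigma b_k|\le B^k(2k)!$ for every embedding $\sigma$. By Kronecker's criterion (see \cite{Del}), a sequence satisfies a recurrence if and only if almost all its Hankel determinants vanish. Hence
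$$
\Delta_n=\det(b_{i+j-1})_{i,j=1}^n\ne0\qquad\text{for infinitely many }n.
$$
From $(2i+2j)!\le4^{i+j}(2i)!\,(2j)!$ we obtain
\begin{equation}\label{upper}
\log|\sigma\Delta_n|\le2\sum_{i=1}^n\log(2i)!+O(n^2)=2n^2\log n+O(n^2).
\end{equation}
Let $\pp\nmid2N$ and $g_\pp<\infty$. By Theorem~\ref{linear}, the sequence $b_k\bmod\pp$ satisfies a recurrence of order $g_\pp$. So the Hankel matrix has rank at most $g_\pp$ modulo $\pp$, and the Smith normal form over the local ring at $\pp$ gives
\begin{equation}\label{lower}
\operatorname{ord}_\pp\Delta_n\ge n-g_\pp.
\end{equation}

Suppose that (b) fails. Then there are $0<c<\frac14$ and $p_0$ such that $g_\pp\le cp/\log p$ whenever $p>p_0$. We may assume that all $p>p_0$ are unramified and prime to $2N$. Then $\sum_{\pp\mid p}\log|\cO/\pp|=[F:\Q]\log p$. Take the norm of a nonzero $\Delta_n$. By \eqref{upper} and \eqref{lower}, for every $X$,
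$$
\sum_{p_0<p\le X}(n\log p-cp)\le2n^2\log n+O(n^2).
$$
Put $X=c^{-1}n\log n$. The prime number theorem gives $\sum_{p\le X}\log p\sim X$ and $\sum_{p\le X}p\sim X^2/(2\log X)$. So the left-hand side is $\bigl(\frac1{2c}+o(1)\bigr)n^2\log n$. As $\frac1{2c}>2$, this is a contradiction.

\emph{The example.} By Lemma~\ref{coord}, the values $s_k(0)$ and $t_k(0)$ can be prescribed freely. We take $u(0)=0$, all $s_k(0)=0$, and $t_k(0)=b_k\in\Z$, chosen as follows.

Let $X_k=2k\log k$, and let $M_k$ be the product of the odd primes $p\le X_k$. Since $\sum_{p\le X}\log p=X+O(X/\log X)$, we have $\log M_k=2k\log k+O(k)$. The number of primes up to $X_{4k}$ is asymptotic to $8k$. Fix $k_0$ such that, for all $k\ge k_0$, this number is at most $9k$ and $9k<X_k$.

Put $b_k=0$ for $k<k_0$. For each odd $p$ we maintain a shortest recurrence for the terms already chosen, reduced modulo $p$, and keep it as long as its predictions are correct. For $k\ge k_0$ we require:
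\begin{enumerate}
\item[(i)] $b_k$ is the predicted value modulo every odd prime $p\le X_k$;
\item[(ii)] $b_k$ is not the predicted value modulo any prime $X_k<p\le X_{4k}$.
\end{enumerate}
Condition (i) determines a residue $0\le r<M_k$. Among the $9k+1$ numbers $r+jM_k$ with $0\le j\le9k$, each prime in (ii) excludes at most one. So we can satisfy both conditions with $0\le b_k\le(9k+1)M_k\le B^k(2k)!$ for a fixed $B$. By Lemma~\ref{coord}, the resulting $u$ converges and has integer derivatives at $0$.

Let $p$ be large, and let $m$ be the first index with $X_m\ge p$, so that $m\sim p/(2\log p)$. Let $\ell_k$ refer to the sequence modulo $p$, and put $\delta_k=2\ell_k-k$, so that $|\delta_k|\le k$. For $m/4\le k<m$ the prime $p$ falls under (ii), and Lemma~\ref{massey} gives
$$
\delta_k=|\delta_{k-1}-1|.
$$
Starting from $j=\lceil m/4\rceil-1$, we find that $\delta_k\in\{0,1\}$ for $2j+1\le k<m$. Hence $\ell_{m-1}=m/2+O(1)$. For $k\ge m$ the prime $p$ falls under (i), so the least order of a recurrence for the whole sequence is $\ell_{m-1}$. By Theorem~\ref{linear},
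$$
g_p=\frac m2+O(1)\sim\frac p{4\log p}.
$$
By (a), $u$ is not finite-gap.
\end{proof}

\section{Deciding termination for algebraic potentials in terms of their reductions}

Let $\Gamma$ be a smooth, projective, geometrically connected curve over $F$. Let $\partial$ be a nonzero $F$-derivation of $K=F(\Gamma)$, and let $u\in K$. Examples are rational and algebraic functions of $x$, rational functions of $e^x$, and elliptic functions.

For almost all $\pp$, the curve, the derivation and the potential have good reduction. Let $K_\pp$ be the function field of the reduced curve over $\overline{\F}_p$. The derivation is nonzero on $K_\pp$, and its constants are the $p$-th powers. In this section $g_\pp$ and $Z_\pp$ denote the numbers $g(u)$ and $Z(u)$ computed in $K_\pp$. They do not change when $F$ is enlarged, and neither does $g(u)$.

The derivations of $K_\pp$ form a one-dimensional space, so $\partial^p=\lambda\partial$. Taking the commutator with $\partial$ gives $\lambda'=0$. By Theorem~\ref{charp}, for almost all $\pp$,
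\begin{equation}\label{gZ}
g_\pp+Z_\pp\le\frac{p-1}2.
\end{equation}

\begin{theorem}\label{main2}
Let $u\in K$.
\begin{enumerate}
\item[(a)] If $u$ is finite-gap, then $g_\pp=g(u)$ for almost all $\pp$.
\item[(b)] If $u$ is not finite-gap, then there are a constant $c$ and a set of rational primes $p$ of positive density such that $g_\pp\ge p/6-c$ for some $\pp\mid p$.
\end{enumerate}
Moreover, $u=-5/(36x^2)\in\Q(x)$ has $g_p=\lfloor p/6\rfloor$ for all $p\ge5$.
\end{theorem}

By Cartier's theorem \cite[Theorem 5.1]{Katz70}, $Z_\pp$ counts the values $\xi_0$ for which $y''=(\xi_0+u)y$ has zero $p$-curvature.

\begin{corollary}\label{dormant}
If $\liminf_\pp Z_\pp/p>\frac13$, then $u$ is finite-gap. The potential $u=-5/(36\sinh^2x)\in\Q(e^x)$ is not finite-gap and has $Z_p/p\to\frac13$.
\end{corollary}

Both statements rest on a local result.

\begin{lemma}\label{local}
Suppose that the pole orders of $G_0,G_1,\dots$ at some point $q$ of $\Gamma$ are unbounded. Then the conclusion of Theorem~\ref{main2}\textup{(b)} holds.
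\end{lemma}

\begin{proof}
We enlarge $F$ when necessary. Let $\tau$ be a local parameter at $q$, let $\partial\tau$ have order $1-e$, and let $u$ have order $-m$. Dots will denote terms of higher order in $\tau$.

By Eisenstein's theorem, the expansions of $u$ and $\partial\tau$ lie in $\cO[1/M]((\tau))$ for some even integer $M$. Hence so do the expansions of all $G_k$. For almost all $\pp$ they reduce to the corresponding expansions in $K_\pp$. Nonzero constants of $K_\pp$ have order divisible by $p$, so functions with orders that are distinct modulo $p$ are linearly independent over the constants. With \eqref{dim}, this gives the following rule.
\begin{quote}
$(*)$ If $r+1$ of the $G_k$ have orders at $q$ that are distinct modulo $p$, and their leading coefficients are units at $\pp$, then $g_\pp\ge r$.
\end{quote}
Below we discard finitely many $\pp$ without comment.

\emph{Case 1: $m>2e_+$, where $e_+=\max(e,0)$.} Differentiation lowers the order by at most $e_+$. A monomial of weight $2k$ with $r<k$ factors $u^{(j)}$ therefore has order at least $-rm-2(k-r)e_+>-km$. So $G_k$ has the same leading term as $(-\frac14)^k\binom{2k}ku^k$. For $0\le k\le\frac{p-1}2$ the leading coefficients are units and the orders $-km$ are distinct modulo $p$. By $(*)$, $g_\pp\ge\frac{p-1}2$.

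If $e\le0$ and $m\le0$, all $G_k$ are regular at $q$. So outside Case~1 we have $e\ge1$ and $m\le2e$. Rescale $\tau$ so that $\partial\tau=e^{-1}\tau^{1-e}+\cdots$, and write $y^s=\tau^{es}$ for $s\in\frac1e\Z$. Then
$$
\partial y^s=sy^{s-1}+\cdots,\qquad u=\nu(\nu+1)y^{-2}+\cdots
$$
for some $\nu\in F$. Suppose that $G_k=dy^s+\cdots$ with $d\ne0$ and $s\le0$. By \eqref{lenard},
$$
G_{k+1}'=\tfrac14(s-1)(s+2\nu)(s-2\nu-2)\,d\,y^{s-3}+\cdots.
$$
If this coefficient is nonzero, then, since we are in characteristic zero,
\begin{equation}\label{step}
G_{k+1}=\frac{(s-1)(s+2\nu)(s-2\nu-2)}{4(s-2)}\,d\,y^{s-2}+\cdots.
\end{equation}

\emph{Case 2: $\nu\notin\Z$.} Starting from $G_0=1$, Equation \eqref{step} gives $G_k=d_ky^{-2k}+\cdots$, where
\begin{equation}\label{dk}
d_k=\binom{-1/2}k\prod_{i=0}^{k-1}\bigl(\nu(\nu+1)-i(i+1)\bigr)\ne0.
\end{equation}
If $\nu\bmod\pp$ lies in $\F_p$, let $n_\pp$ be the unique integer $0\le n\le\frac{p-1}2$ with $n(n+1)\equiv\nu(\nu+1)$. Otherwise put $n_\pp=\frac{p-1}2$. Then $d_k$ is a unit for $k\le n_\pp$, and $(*)$ gives $g_\pp\ge n_\pp$.

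Suppose that $\nu$ is irrational. By Chebotarev's theorem, a positive density of primes $p$ do not split completely in $\Q(\nu)$. Above each of them lies a $\pp$ with $\nu\bmod\pp\notin\F_p$, and so $n_\pp=\frac{p-1}2$.

Suppose that $\nu$ is rational. Replacing $\nu$ by $-1-\nu$ if necessary, write $\nu+\frac12=a/b$ in lowest terms, with $a\ge0$ and $b\ge1$. Since $\nu\notin\Z$, we have $b\ne2$. The congruence defining $n_\pp$ says that
\begin{equation}\label{np}
n_\pp=\frac{p-1}2-r,\qquad\text{where }0\le r\le\frac{p-1}2\ \text{ and }\ r\equiv\pm\frac ab\pmod p.
\end{equation}
If $b=1$, then $r=a$ for large $p$. If $b\ge3$, take large primes $p\equiv-a\pmod b$. They have positive density by Dirichlet's theorem, and for them $r=(p+a)/b$. In both cases $n_\pp\ge p/6-O(1)$.

\emph{Case 3: $\nu\in\Z$.} We may assume $\nu\ge0$. Since the pole orders are unbounded, some $G_{k_0}$ has a leading term $dy^s$ with $s<-2\nu$. All the factors in \eqref{step} that depend on $s$ are then negative, and they remain so when $s$ decreases. Hence $G_{k_0+i}$ has a leading term proportional to $y^{s-2i}$ for every $i\ge0$.

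Write $s=-a/b$ in lowest terms, with $a,b>0$. For $i\le I$, the leading coefficient of $G_{k_0+i}$ is $d$ times a product of powers of $-1$, $2$, $b$ and positive integers $a+bj$ with $j\le2I+2\nu$. Take $p\equiv-a\pmod b$. If $a+bj=lp$, then $l\equiv-1\pmod b$ and $l\ge1$, so $l\ge b/2$. Therefore all these coefficients are units as long as $a+b(2I+2\nu)<bp/2$, which allows $I=p/4-O(1)$. The orders $e(s-2i)$, $0\le i\le I$, are distinct modulo $p$. By $(*)$, $g_\pp\ge p/4-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Let $g=g(u)$. Equation \eqref{novikov} can be reduced modulo almost all $\pp$, and the Wronskian of $G_0,\dots,G_g$, which is nonzero, stays nonzero. So $g_\pp=g$.

(b) The $G_k$ are regular outside the finite set of poles of $u$ and of the vector field $\partial$. If their pole orders were bounded at every point of this set, they would all lie in one Riemann--Roch space. That space has finite dimension, so $u$ would be finite-gap by \eqref{dim}. Hence Lemma~\ref{local} applies.

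For $u=-5/(36x^2)$ we have $\nu=-\frac16$ and $a/b=\frac13$. In \eqref{np}, $r$ is whichever of $(p\pm1)/3$ is an integer, so $n_p=\lfloor p/6\rfloor$. By homogeneity, $G_k=d_kx^{-2k}$ exactly. By \eqref{dk}, $d_0,\dots,d_{n_p}$ are units at $p$, and $d_{n_p+1}\equiv0\pmod p$. Thus $g_p=\lfloor p/6\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dormant}]
If $u$ is not finite-gap, then Theorem~\ref{main2} and \eqref{gZ} give $Z_\pp\le p/3+O(1)$ for infinitely many $\pp$. This proves the first assertion.

For the example, put $v=e^x$, so that $K=\Q(v)$ and $\partial=v\,d/dv$. At $v=1$ we are in Case~2 of Lemma~\ref{local} with $\nu=-\frac16$. So $u$ is not finite-gap, and $g_p\ge n:=\lfloor p/6\rfloor$ for large $p$. Modulo $p$ we have $u=n(n+1)/\sinh^2x$.

The Darboux transformation $\partial-i\coth x$ sends solutions of $y''=(\xi+i(i-1)/\sinh^2x)y$ to solutions of $y''=(\xi+i(i+1)/\sinh^2x)y$, and it multiplies Wronskians by $i^2-\xi$. For an integer $j$ with $n<j\le\frac{p-1}2$, apply it successively for $i=1,\dots,n$ to the solutions $v^{\pm j}$ of $y''=j^2y$. We obtain two solutions of $y''=(j^2+u)y$ in $K_p$ whose Wronskian is
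$$
\pm2j\prod_{i=1}^n(i^2-j^2)\ne0.
$$
The values $j^2$ are distinct modulo $p$, so $Z_p\ge\frac{p-1}2-n$. By \eqref{gZ}, equality holds, and $Z_p/p\to\frac13$.
\end{proof}

\begin{remark}
Theorem~\ref{main1} shows that no bound linear in $p$ holds for all admissible series. We do not know whether such a bound holds for all potentials that satisfy an algebraic differential equation.
\end{remark}

\end{document}
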